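\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{{\sc Proposition}}[section]
\newtheorem{definition}[proposition]{{\sc Definition}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A COMPLETE FAMILY OF SOLVABLE\\ NONLINEAR REACTION-DIFFUSION MODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the reaction-convection-diffusion systems and discrete velocity models which conserve mass and positivity, we find all those that can be linearized by a change of unknowns involving the cumulated mass. They form one explicit family, with any number of species and arbitrary diffusion constants. It generalizes the Burgers, Ruijgrok--Wu and Hongler--Lima equations. We solve it for all smooth bounded nonnegative data. For irreducible reaction rates the solutions stay bounded, their limits are superpositions of shocks, and each shock is stable under integrable perturbations of any size.
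\end{abstract}

\noindent Key-Words: solvable model, reaction-diffusion, discrete Boltzmann equation, Hopf--Cole transformation, shock waves.

\section{Introduction}

Nonlinear evolution equations whose Cauchy problem can be solved in closed form remain rare, even in one space dimension. The prototype is the Burgers equation, which the Hopf--Cole transformation [1] reduces to the heat equation.

Ruijgrok and Wu [2] found a two-velocity Boltzmann equation (the RW equation) with the same property. Hongler and Streit [3] related it to the telegraph process, and Gabetta and Perthame [4] studied its scaling limits. By adding a white noise, Hongler and Lima [5] obtained a solvable reaction-diffusion system (the HL equation). It has two species and a single diffusion constant, and they solved it for a restricted set of data. They suggested that it belongs to a larger family. A diffusive two-state model was later connected with optimal control in [6]. Other linearizable systems are the wave interactions of Hasimoto [7] and Calogero [8] and the multicomponent Burgers equations of Svinolupov [9]. Linearization through a potential is a classical method [10]. It has been used to classify scalar convection-diffusion equations [11] and systems of pure diffusion equations [12].

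For scalar viscous laws and their order-preserving relaxations, shocks are stable under large integrable perturbations [13, 14]. The proofs rest on $L^1$ contraction. For general discrete kinetic models, Mascia and Zumbrun [15] proved the stability of strong shocks under small perturbations, assuming spectral stability, and they raised the verification of that assumption as a problem. The bounded solutions of the Burgers equation which exist for all real times are parametrized by probability measures, a result of Karunathilake refined by Gallay and Scheel [16].

Here we exhibit the larger family and show that it is complete. Proposition 2.2 solves a system of $n$ species with arbitrary velocities, diffusion constants and transition rates, and gives bounds uniform in time. Proposition 2.4 shows that, under natural structural conditions, no other system can be linearized through its cumulated mass. Proposition 3.1 describes all large time limits. Proposition 3.2 proves the stability of all shocks, with a rate, and needs no smallness, monotonicity or spectral hypothesis.

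\section{The models and their solution}

Let $n\ge2$, $\kappa\in\R$, $v\in\R^n$ and $\mu\in[0,\infty)^n$. Put $V={\rm diag}(v_i)$, $M={\rm diag}(\mu_i)$ and $\one=(1,\dots,1)^T$. Let $A=(a_{ij})$ be a \emph{rate matrix}: $a_{ij}\ge0$ for $i\ne j$, and $\one^TA=0$. The densities $f=(f_1,\dots,f_n)^T$, of total density $\rho=\one\cdot f$, obey
\[
\partial_tf_i+v_i\partial_xf_i=\mu_i\partial_x^2f_i+K_i, \tag{1}
\]
\[
\begin{aligned}
K_i={}&(Af)_i+\kappa f_i\sum_j(v_j-v_i)f_j+2\kappa\mu_i\rho\,\partial_xf_i\\
&+\kappa f_i\sum_j(\mu_i-\mu_j)(\partial_xf_j+\kappa\rho f_j).
\end{aligned}\tag{2}
\]
Since $\sum_iK_i=\kappa\,\partial_x(\rho\,\mu\cdot f)$, mass is conserved:
\[
\partial_t\rho+\partial_xJ=0,\qquad J=v\cdot f-\mu\cdot(\partial_xf+\kappa\rho f). \tag{3}
\]

\noindent\underline{Remark}. If $V=0$ and the $\mu_i$ are equal and positive, $\rho$ solves the Burgers equation. The RW equation is the case $n=2$, $M=0$, $v_2=-v_1$, $\kappa=-1/(2v_1)$. The second term of Eq.~(2) is the discrete form of the Prigogine--Herman interaction of traffic theory [17]. Any $\kappa\ne0$ is reduced to $\kappa=1$ by rescaling $f$ and, if $\kappa<0$, reversing $x$ and $v$.

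\begin{definition}
The set $\Gamma$ of admissible data consists of the nonnegative $f^0\in C^2(\R)^n$ which are bounded together with two derivatives. A solution is a function satisfying Eq.~(1) such that $f,\partial_tf,\partial_xf,\partial_x^2f$ are continuous, and bounded on $\R\times I$ for each compact time interval $I$.
\end{definition}

Inequalities between vectors are meant componentwise, and $|\cdot|$ is the sum of the moduli of the entries. The letters $C,c$ denote positive constants.

Consider a particle whose state jumps from $j$ to $i$ at rate $a_{ij}$. In state $i$ it moves with drift $v_i$ and diffusion constant $\mu_i$. Given the times $\tau_i$ spent in each state, its displacement is Gaussian with mean $\sum v_i\tau_i$ and variance $2\sum\mu_i\tau_i$. Let $P_t(dy)$ be the matrix whose $(i,j)$ entry is the probability of reaching state $i$ from state $j$ at time $t$ with displacement in $dy$. It is the fundamental solution of
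\[
\partial_tu+V\partial_xu=M\partial_x^2u+Au, \tag{4}
\]
and for all real $k$
\[
\int e^{-ky}P_t(dy)=e^{tH(k)},\qquad H(k)=A-kV+k^2M. \tag{5}
\]
Let $S_i(t)$ be $e^{a_{ii}t}$ times the Gaussian law of mean $v_it$ and variance $2\mu_it$, a point mass if $\mu_i=0$. Duhamel's formula for Eq.~(4) is
\[
u_i(t)=S_i(\tau)*u_i(t-\tau)+\int_0^\tau S_i(\tau')*\sum_{j\ne i}a_{ij}u_j(t-\tau')\,d\tau'. \tag{6}
\]
By Eq.~(6) and Gronwall's lemma in an exponentially weighted norm, $P_t*u(0)$ is the only solution of Eq.~(4) with at most exponential growth in $x$.

Fix a probability vector $\pi$ with $A\pi=0$. For $f^0\in\Gamma$ and $\rho^0=\one\cdot f^0$ set
\[
N^0(x)=\exp\int_0^x\rho^0,\qquad U^0(x)=N^0(-\infty)\,\pi+\int_{-\infty}^xN^0f^0. \tag{7}
\]
The components of $U^0$ are nonnegative and nondecreasing, and their sum is $N^0$.

\begin{proposition}
Let $\kappa=1$ and $f^0\in\Gamma$. Eq.~(1) has exactly one solution for $t\ge0$ with initial value $f^0$. It is nonnegative and is given by
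\[
f=\frac{\partial_xU}{N},\qquad U=P_t*U^0,\qquad N=\one\cdot U. \tag{8}
\]
If $A$ is irreducible, then $f$, $\partial_xf$ and $\partial_x^2f$ are bounded on $\R\times[0,\infty)$.
\end{proposition}

\noindent{\sc Proof}. Suppose that $\partial_xF=\rho$ and $\partial_tF=-J$, with $J$ as in Eq.~(3). For any $\kappa$,
\[
\begin{aligned}
&e^{-\kappa F}(\partial_t+v_i\partial_x-\mu_i\partial_x^2)(e^{\kappa F}f_i)\\
&\quad=(\partial_t+v_i\partial_x-\mu_i\partial_x^2)f_i-2\kappa\mu_i\rho\,\partial_xf_i
+\kappa f_i\big[-J+v_i\rho-\mu_i(\partial_x\rho+\kappa\rho^2)\big]\\
&\quad=(\partial_t+v_i\partial_x-\mu_i\partial_x^2)f_i-K_i+(Af)_i .
\end{aligned}\tag{9}
\]
Now take $\kappa=1$. If $f$ is a solution, Eq.~(3) provides such an $F$ with $F(0,0)=0$, and $F$ grows at most linearly in $x$. By Eq.~(9), $u=e^Ff$ solves Eq.~(4), so $u=P_t*(N^0f^0)$. The function $N=e^F$ is then determined by $N(0,0)=1$ and
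\[
\partial_xN=\one\cdot u,\qquad \partial_tN=-v\cdot u+\mu\cdot\partial_xu. \tag{10}
\]
This proves uniqueness.

Conversely, define $U$ and $N$ by Eq.~(8), and let $u=\partial_xU=P_t*(N^0f^0)\ge0$. Summing the equations for the components of $U$ gives Eq.~(10). Wherever $N>0$, Eq.~(9) with $F=\ln N$ shows that $f=u/N$ satisfies Eq.~(1).

To bound $f$, introduce $\Psi=\one\cdot P_t*(N^0\one)$. We have $N\le\Psi$. For $j=0,1,2$ we have $|\partial_x^j(N^0f^0)|\le CN^0$, hence $|\partial_x^ju|\le C\Psi$. All the bounds therefore follow once we show that
\[
N\le\Psi\le CN \tag{11}
\]
on bounded time intervals, and for all $t\ge0$ if $A$ is irreducible.

With $\bar\rho=\sup\rho^0$ we have $N^0(x+y)\le e^{\bar\rho|y|}N^0(x)$. So Eq.~(5) gives $P_t*(N^0\one)\le C_TN^0\one$ for $t\le T$. Choose $L>0$ so that, for $t\le T$ and from every initial state, the displacement is at most $L$ with probability at least $1/2$. Since $U^0$ is nondecreasing,
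\[
N(x,t)\ge\tfrac12N^0(x-L)\qquad(0\le t\le T). \tag{12}
\]
The right side is at least $\frac12e^{-\bar\rho L}N^0(x)$. Thus $N>0$, and Eq.~(11) holds for $t\le T$.

If $A$ is irreducible, take $T=1$ and enlarge $L$ until all entries of $P_1((-\infty,L])$ exceed some $\delta_0>0$. Using again that $U^0$ is nondecreasing,
\[
(P_1*U^0)(x)\ge\delta_0N^0(x-L)\,\one . \tag{13}
\]
For $t\ge1$, apply $P_{t-1}$ to Eq.~(13) and to $P_1*(N^0\one)\le C_1N^0\one$. We get $N(t)\ge\delta_0e^{-\bar\rho L}\Psi(t-1)$ and $\Psi(t)\le C_1\Psi(t-1)$. This is Eq.~(11) for $t\ge1$. \hfill$\Box$

\medskip
\noindent\underline{Remark}. The HL equation is the case $n=2$, $\mu_1=\mu_2$, $v_2=-v_1$, $\kappa=-1/(2v_1)$, written in other unknowns. Let $\alpha=a_{21}$, $\beta=a_{12}$, $\gamma=\mu_1/(4v_1^2)$ and
\[
\hat f_1=f_1+\gamma\rho^2,\qquad \hat f_2=f_2-\gamma\rho^2,\qquad D=\hat f_1-\hat f_2 .
\]
Eq.~(3) becomes $\rho_t+v_1D_x=\mu_1\rho_{xx}$. Using it to eliminate $\rho_t$, one finds that $\hat f$ solves Eq.~(1) with
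\[
\begin{aligned}
K_1=-K_2={}&-\alpha\hat f_1+\beta\hat f_2+\hat f_1\hat f_2+\gamma\rho\big[(\alpha+\beta)\rho+\rho D-4v_1D_x\big]\\
&-\gamma^2\big[\rho^4-8v_1\rho^2\rho_x+8v_1^2(\rho_x)^2\big].
\end{aligned}
\]
This is Eq.~(3) of [5], whose last term must be read as the square of the derivative. For $\mu_1>0$ the quadrant $\hat f\ge0$ is not invariant: if $\hat f_1$ vanishes identically at $t=0$, then $\partial_t\hat f_1=K_1$ is negative where $\hat f_2$ is steep enough. Proposition 2.2 shows that the region $\hat f_1\ge\gamma\rho^2$, $\hat f_2\ge-\gamma\rho^2$ is invariant.

For data of either sign, Eqs.~(4) and (10) still give a classical solution $u/N$ wherever $N>0$. The condition imposed in [5] serves to keep $N$ positive. For constant data it reads $f_2\le f_1+\alpha+\beta$, a restriction which Proposition 2.2 does not need.

\medskip
We now ask which other systems can be linearized. Consider
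\[
\partial_tf=M\partial_x^2f-B(f)\,\partial_xf+R(f), \tag{14}
\]
where the matrix $B$ and the vector $R$ are arbitrary smooth functions on $[0,\infty)^n$. We treat two types:
\begin{itemize}
\item[(P)] all $\mu_i$ are positive;
\item[(H)] $M=0$ and $B=V$ is a constant diagonal matrix with distinct entries.
\end{itemize}
The system is \emph{conservative} if $\one\cdot R=0$ and $\one^TB=\nabla j$ for a function $j$, normalized by $j(0)=0$. The mass flux is then $J=j(f)-\mu\cdot\partial_xf$. The system is \emph{positive} if, on each face $f_i=0$, one has $R_i\ge0$ and $B_{il}=0$ for $l\ne i$. This is the usual condition for the invariance of the orthant [18].

\begin{definition}
Let $F$ be the cumulated mass of a conservative system: $\partial_xF=\rho$, $\partial_tF=-J$. Consider smooth maps
\[
(N,u)=(\theta,\psi)(x,t,F,f)\in\R\times\R^n,
\]
defined for $(x,t,F)$ in an open box and $f\in(0,\infty)^n$, with invertible Jacobian in $(F,f)$. The system is linearizable if, for one such map, equations
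\[
\partial_xN=\ell\cdot u+\ell_0N, \tag{15}
\]
\[
\partial_tu=\tilde M\partial_x^2u+\tilde B\partial_xu+\tilde Au+\tilde bN, \tag{16}
\]
with smooth coefficients depending only on $(x,t)$, hold identically by virtue of Eq.~(14) and the equations for $F$.
\end{definition}

No form is prescribed for the transformation, and the linear system may have variable coefficients.

\begin{proposition}
A conservative and positive system of type (P) or (H) is linearizable if and only if it has the form (1)--(2) for some $\kappa$, some $v$ and some rate matrix $A$.
\end{proposition}

\noindent{\sc Proof}. The system (1)--(2) is conservative and positive. By Eq.~(9) it is linearized by $N=e^{\kappa F}$, $u=Nf$ if $\kappa\ne0$, and by $N=F$, $u=f$ if $\kappa=0$.

For the converse, regard Eqs.~(15) and (16) as identities in the independent variables $x,t,F,f$, $p=\partial_xf$ and $q=\partial_x^2f$. Subscripts on $\theta$ and $\psi$ denote partial derivatives. The coefficient of $p$ in Eq.~(15) gives $\theta_f=0$. Hence $\theta_F\ne0$ and $\psi_f$ is invertible. Differentiating Eq.~(15) with respect to $f$ gives
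\[
\theta_F\one^T=\ell^T\psi_f . \tag{17}
\]
In Eq.~(16) we substitute
\[
\begin{aligned}
\partial_tu&=\psi_t-(j-\mu\cdot p)\psi_F+\psi_f(Mq-Bp+R),\\
\partial_xu&=\psi_x+\rho\psi_F+\psi_fp,\\
\partial_x^2u&=\psi_fq+\psi_{ff}(p,p)+2(\psi_{fx}+\rho\psi_{fF})p+(\one\cdot p)\psi_F\\
&\quad+\psi_{xx}+2\rho\psi_{xF}+\rho^2\psi_{FF}.
\end{aligned}
\]
The coefficient of $q$ gives $\psi_fM=\tilde M\psi_f$. We shall show that, in both cases, Eq.~(14) is the system (1)--(2) with $Af$ replaced by a function
\[
Z(f)=\rho^2\zeta+Af+a^0, \tag{18}
\]
where the vectors $\zeta,a^0$ and the matrix $A$ are constant.

\emph{Type (P).} Here $\tilde M$ is invertible, so the terms quadratic in $p$ give $\psi_{ff}=0$. Write $\psi=Wf+\chi$, with $W$ and $\chi$ depending on $(x,t,F)$, and put $\Lambda=W^{-1}W_F$. The matrix $\tilde M=WMW^{-1}$ does not depend on $F$, so $\Lambda$ commutes with $M$. The terms linear in $p$, multiplied by $W^{-1}$, give
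\[
B_{il}(f)=(\mu_l-\mu_i)(\Lambda f)_i-2\mu_i\rho\,\Lambda_{il}+\beta_{il}, \tag{19}
\]
with $\beta_{il}$ independent of $f$.

Let $i\ne l$. If $\mu_i\ne\mu_l$, then $\Lambda_{il}=0$ by commutation. If $\mu_i=\mu_l$, positivity makes $-2\mu_i\rho\Lambda_{il}+\beta_{il}$ vanish on the face $f_i=0$, where $\rho$ takes all nonnegative values. Again $\Lambda_{il}=0$, so $\Lambda$ is diagonal. Differentiating Eq.~(17) in $F$ gives $\theta_{FF}\one^T=\theta_F\one^T\Lambda$. Therefore $\Lambda=\kappa I$ with $\kappa=\theta_{FF}/\theta_F$.

Positivity now forces $\beta_{il}=0$ for $i\ne l$. Since $B_{ii}=\beta_{ii}-2\kappa\mu_i\rho$ does not depend on $(x,t,F)$, both $\kappa$ and $v_i:=\beta_{ii}$ are constants. So the gradient terms of Eq.~(14) are those of (1)--(2). Moreover $j=v\cdot f-\kappa\rho\,\mu\cdot f$, so that $J$ is given by Eq.~(3). Thus Eq.~(14) is (1)--(2) with some smooth $Z(f)$ in place of $Af$.

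By Eq.~(9), $y=e^{\kappa F}f$ satisfies $\partial_ty+V\partial_xy=M\partial_x^2y+e^{\kappa F}Z$. Also $W_F=\kappa W$, so $\psi=W_0(x,t)y+\chi$. Choose $p$ and $q$ so that $\partial_xy=\partial_x^2y=0$. Then $J=v\cdot f$ and $\partial_x\rho=-\kappa\rho^2$. At a fixed point $(x,t,F)$, Eq.~(16) reduces to
\[
WZ(f)=\rho^2\tilde M(\chi_{FF}-\kappa\chi_F)+(\text{an affine function of }f).
\]
This is Eq.~(18).

\emph{Type (H).} Here $\tilde M=0$, and the terms linear in $p$ give $\tilde B\psi_f=-\psi_fV$. The $i$-th column of $\psi_f$ is thus an eigenvector of $\tilde B(x,t)$ for the simple eigenvalue $-v_i$. Eq.~(17) fixes its normalization. Hence $\psi=\theta_FW_0(x,t)f+\chi(x,t,F)$, with $\tilde BW_0=-W_0V$. At a fixed point $(x,t,F)$, the remaining terms of Eq.~(16) give
\[
R(f)=\frac{\theta_{FF}}{\theta_F}\big[(v\cdot f)f-\rho Vf\big]+(\text{an affine function of }f).
\]
This is Eq.~(18) with $\kappa=\theta_{FF}/\theta_F$ and $\zeta=0$.

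\emph{Conclusion.} Conservation gives $\one\cdot Z=0$, that is $\one\cdot\zeta=\one\cdot a^0=0$ and $\one^TA=0$. On the face $f_i=0$ we have $Z_i=R_i\ge0$. Taking $f=0$ gives $a_i^0\ge0$, and letting $\rho\to\infty$ gives $\zeta_i\ge0$. Hence $a^0=\zeta=0$. Taking for $f$ the $l$-th unit vector gives $a_{il}\ge0$ for $l\ne i$, so $A$ is a rate matrix. \hfill$\Box$

\section{The solutions at large times}

From now on $\kappa=1$ and $A$ is irreducible. We exclude the trivial case where $M=0$ and all velocities coincide.

By the Perron--Frobenius theorem, $H(k)$ has a simple dominant eigenvalue $\lambda(k)$, analytic in $k$. It is the only eigenvalue with a positive eigenvector $r(k)$, which we normalize by $\one\cdot r=1$. The entries of $e^{tH(k)}$ are at most $Ce^{t\lambda(k)}$, locally uniformly in $k$. By Eq.~(5) and H\"older's inequality, $\lambda(k)=\lim t^{-1}\ln(\one\cdot e^{tH(k)}\one)$ is convex, as in Kingman's theorem [19]. It is not affine, because $\lambda(k)\ge a_{ii}-kv_i+k^2\mu_i$ for all $i$ and all real $k$. So the speed $s(k)=-\lambda'(k)$ is strictly decreasing.

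Put $E(k)=k\,r(k)$. Since $r(k)e^{kx+\lambda(k)t}$ solves Eq.~(4), each compactly supported probability measure $m$ on $[0,\infty)$ gives a bounded solution of Eq.~(1) on $\R^2$:
\[
f_m(x,t)=\frac{\int E(k)\,e^{kx+\lambda(k)t}\,m(dk)}{\int e^{kx+\lambda(k)t}\,m(dk)} . \tag{20}
\]
One atom gives the equilibrium $E(k)$ of density $k$, two atoms give a shock, and more atoms give merging shocks. For $f^0\in\Gamma$ define the extreme mean densities
\[
k_*=\liminf_{y\to\infty}\,\inf_x\frac1y\int_x^{x+y}\rho^0,\qquad
k^*=\limsup_{y\to\infty}\,\sup_x\frac1y\int_x^{x+y}\rho^0 .
\]

\begin{proposition}
(a) Every bounded nonnegative solution on $\R^2$ equals $f_m$ for a unique $m$.

(b) Let $f$ be the solution with data $f^0\in\Gamma$. Every sequence $(x_l,t_l)$ with $t_l\to\infty$ has a subsequence along which $f(x_l+\cdot,t_l+\cdot)$ converges locally uniformly to some $f_m$, with $m$ supported in $[k_*,k^*]$. In particular, if $k_*=k^*=k$, then $f(\cdot,t)\to E(k)$ uniformly on $\R$.
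\end{proposition}

\noindent{\sc Proof}. We use Deny's theorem [20]. Let $\sigma$ be a positive Radon measure on $\R^d$ whose support generates $\R^d$ as a closed group. Then every continuous nonnegative solution of $w=\sigma*w$ is an integral, against a positive measure, of exponentials $e^{\xi\cdot z}$ with $\hat\sigma(\xi):=\int e^{-\xi\cdot z}\sigma(dz)=1$.

\emph{Step 1.} Let $U\ge0$ be continuous on $\R^2$ and nondecreasing in $x$, with $U(t)=P_\tau*U(t-\tau)$ for all $t$ and all $\tau>0$. Assume that $N=\one\cdot U$ is positive, that $N(0,0)=1$, and that $\ln N$ is uniformly Lipschitz in $x$. We claim that
\[
U(x,t)=\int r(k)\,e^{kx+\lambda(k)t}\,m(dk) \tag{21}
\]
for a compactly supported probability measure $m$ on $[0,\infty)$.

As in Eq.~(13), $U_i(x,t)\ge\delta_0N(x-L,t-1)\ge cN(x,t-1)$. By Eq.~(5), $N(x,t)\le CN(x,t-1)$. Hence $U_j\ge cU_i$ for all $i,j$, with a new constant $c$.

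Write Eq.~(6) for $U$ at a fixed point $(x,t)$, and call $b(\tau)$ its first term. Then $b$ is nonincreasing, and the integrand is at least $c\,b(\tau')\sum_{j\ne i}a_{ij}$. So $b$ is integrable on $(0,\infty)$ and tends to zero. With convolution now taken in $\R^2$, we obtain
\[
U_i=\sum_{j\ne i}a_{ij}\,G_i*U_j,\qquad G_i(dy,d\tau)=S_i(\tau)(dy)\,d\tau\quad(\tau>0). \tag{22}
\]
Eq.~(22) defines a Markov chain on $\R^2\times\{1,\dots,n\}$, which moves from $(z,i)$ to $(z-z',j)$ with probability $a_{ij}G_i(dz')U_j(z-z')/U_i(z)$. The next index is $j$ with probability at least $c\,a_{ij}/\sum_{l\ne i}a_{il}$. By irreducibility, the index $1$ is almost surely reached at some positive step. Summing over the paths up to the first such step gives
\[
U_i=\sigma_i*U_1,\qquad
\sigma_i=\sum a_{i_0i_1}\cdots a_{i_{l-1}i_l}\;G_{i_0}*\cdots*G_{i_{l-1}} .
\]
The sum runs over the paths $i=i_0,i_1,\dots,i_l=1$, $l\ge1$, whose consecutive indices differ and whose intermediate indices differ from $1$.

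The measure $\sigma_1$ is locally finite, since $U_1$ is continuous and positive. One of its paths visits a state with $\mu_i>0$ or a state with $v_i\ne v_1$, so its support has interior points. Deny's theorem gives $U_1=\int e^{kx+\omega t}\,m_1(dk,d\omega)$, with $\hat\sigma_1=1$ almost everywhere for $m_1$. Then $U_i=\int w_i\,e^{kx+\omega t}\,dm_1$, where $w_i=\hat\sigma_i(k,\omega)$ is positive and almost everywhere finite.

Splitting off the first step of each path gives $w_i=\hat G_i\sum_{j\ne i}a_{ij}w_j$. Here $\hat G_i$ must be finite, so it equals $(\omega-H_{ii}(k))^{-1}$. Thus $H(k)w=\omega w$, which forces $\omega=\lambda(k)$ and makes $w$ proportional to $r(k)$. This is Eq.~(21) for a positive measure $m$. Finally, $N(x,0)=\int e^{kx}m(dk)$ equals $1$ at $x=0$, is nondecreasing, and grows at most exponentially. So $m$ is a probability measure with compact support in $[0,\infty)$.

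\emph{Step 2: proof of (a).} Let $F$ be the cumulated mass with $F(0,0)=0$. Put $N=e^F$ and $U(t)=N(-\infty,t)\pi+\int_{-\infty}^xNf$. By Proposition 2.2, applied from time $t-\tau$, the function $P_\tau*U(t-\tau)$ has derivative $Nf$ and sum of components $N$ at time $t$. Its limit at $-\infty$ is a multiple of $\pi$, because $A\pi=0$. It therefore equals $U(t)$, and Step 1 gives $f=f_m$. The measure is unique because $f$ determines its Laplace transform $N(\cdot,0)$.

\emph{Step 3: proof of (b).} By Proposition 2.2, $\ln N$ has a bounded gradient in $(x,t)$. Moreover $U$, $\partial_xU$ and their first derivatives are bounded by $CN$. So, along a subsequence, $U(x_l+\cdot,t_l+\cdot)/N(x_l,t_l)$ and its $x$-derivative converge locally uniformly. These functions are dominated by $Ce^{C(|x|+|t|)}$, so the limit satisfies the hypotheses of Step 1. The translates of $f$ therefore converge to some $f_m$.

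For each $\eta>0$ there is $C$ such that, for all $x$ and all $y\ge0$,
\[
C^{-1}e^{(k_*-\eta)y}\le N^0(x+y)/N^0(x)\le Ce^{(k^*+\eta)y}.
\]
These inequalities pass to $\Psi$ by convolution, then to $N$ by Eq.~(11) with a larger $C$, and then to the limit $\int e^{kx}m(dk)$. Hence $m$ is supported in $[k_*,k^*]$. If $k_*=k^*=k$, every limit equals $E(k)$, which implies uniform convergence. \hfill$\Box$

\medskip
We turn to shocks. Fix $0\le k_-<k_+$, and put $b=k_+-k_-$, $E_\pm=E(k_\pm)$ and $\lambda_\pm=\lambda(k_\pm)$. Define
\[
p_\pm(x)=\frac1{1+e^{\mp bx}},\qquad \phi=p_-E_-+p_+E_+,\qquad \bar s=-\frac{\lambda_+-\lambda_-}{b}.
\]
By Eq.~(20), $\phi(x-\bar st)$ is a solution. Since $\bar s$ is the mean of $s$ over $[k_-,k_+]$, we have $s(k_+)<\bar s<s(k_-)$. If $f^0-\phi$ is integrable, exactly one translation of $f^0$ makes $\int\one\cdot(f^0-\phi)$ vanish, so this normalization costs nothing.

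\begin{proposition}
There are $C,\delta>0$, depending only on $A,v,\mu,k_\pm$, with the following property. Let $f^0\in\Gamma$ satisfy $\varepsilon=\|f^0-\phi\|_{L^1}<\infty$ and $\int\one\cdot(f^0-\phi)=0$. Then for all $t\ge0$
\[
\|f(\cdot,t)-\phi(\cdot-\bar st)\|_{L^1}\le Ce^{2\varepsilon}\Big(\varepsilon e^{-\delta t}+\int_{|x|>\delta t}|f^0-\phi|\,dx\Big). \tag{23}
\]
In particular $f(\cdot,t)-\phi(\cdot-\bar st)$ tends to zero in $L^1$ and uniformly.
\end{proposition}

\noindent{\sc Proof}. Let
\[
h^0=\exp\int_{-\infty}^x\one\cdot(f^0-\phi),\qquad g^0=h^0(f^0-\phi).
\]
Then $\partial_xh^0=\one\cdot g^0$, $h^0(\pm\infty)=1$ and $e^{-\varepsilon}\le h^0\le e^\varepsilon$. After multiplying $N^0$ and $U^0$ by a constant, $N^0=(e^{k_-x}+e^{k_+x})h^0$. So the data $(N^0,N^0f^0)$ of the linear problem (4), (10) are the sum, over $k=k_\pm$, of
\[
N^0_k=e^{kx}h^0,\qquad u^0_k=e^{kx}\big(E(k)h^0+g^0\big).
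\]

\emph{Step 1: one end state.} Fix $k\in\{k_-,k_+\}$ and drop the argument of $\lambda,r,E,s$. Write the solution with these data as
\[
N_k=e^{kx+\lambda t}h,\qquad u_k=e^{kx+\lambda t}(Eh+g).
\]
Eq.~(10) gives $\partial_xh=\one\cdot g$. We claim that $h(\pm\infty,t)=1$ and $g=\Theta_t*g^0$. Here $\Theta_t$ is a matrix of measures, independent of the data, such that for every $a>0$
\[
|\Theta_t|(\R)\le C,\qquad |\Theta_t|\big(\{|y-st|>at\}\big)\le C_ae^{-\delta_at},\quad \delta_a>0. \tag{24}
\]
Let $Q_t(dy)=e^{-ky-\lambda t}P_t(dy)$. Its Laplace transform at $\eta$ is $e^{t(H(k+\eta)-\lambda)}$, and $\lambda(k+\eta)-\lambda(k)=-s\eta+O(\eta^2)$. Hence for small $\eta\ge0$
\[
\int e^{\eta|y-st|}\,|Q_t|(dy)\le Ce^{C\eta^2t}. \tag{25}
\]
By Markov's inequality, $Q_t$ satisfies Eq.~(24). If $k=0$, then $g=P_t*g^0$ and $h=\one\cdot P_t*(\pi+\int_{-\infty}^xg^0)$, and the claim follows with $\Theta_t=Q_t$.

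Let $k>0$. Put $\Pi=I-r\one^T$, $e_k(x)=e^{-kx}1_{x>0}$ and $w=e_k*\Pi g^0$. Then $w'+kw=\Pi g^0$, $\one\cdot w=0$ and $w(\pm\infty)=0$. It follows that $e^{kx}(rh^0+w)$ is a primitive of $u_k^0$ whose components add up to $N^0_k$. With $z=Q_t*(rh^0+w)$ we therefore have
\[
h=\one\cdot z,\qquad g=\partial_xz+k\Pi z,\qquad \partial_xz=Q_t*(g^0-kw).
\]
Since $Q_t(\R)r=r$, we get $h(\pm\infty,t)=1$. For the same reason the vector measure $\xi_t=\Pi Q_tr$ has total mass zero. So $\xi_t*h^0=\Xi_t*(\one\cdot g^0)$, where $\Xi_t(y)=\xi_t((-\infty,y])$. Thus $g=\Theta_t*g^0$ with
\[
\Theta_t=Q_t-k\,r\one^T(Q_t*e_k)\Pi+k\,\Xi_t(y)\one^Tdy .
\]
The first two terms satisfy Eq.~(24), by Eq.~(25) with $\eta<k$. For the third, $|\Xi_t(y)|$ is bounded by the mass of $|\xi_t|$ on either side of $y$. Hence
\[
\int e^{\eta|y-st|}|\Xi_t(y)|\,dy\le\eta^{-1}\int e^{\eta|y-st|}\,|\xi_t|(dy),
\]
and Eq.~(25) gives the second bound in Eq.~(24).

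It remains to bound $\|\Xi_t\|_{L^1}$ uniformly in $t$. The measures $\nu^i_t=(Q_tr)_i/r_i$ are probabilities, and $(\xi_t)_i=r_i\sum_jr_j(\nu_t^i-\nu_t^j)$. Consider a particle that jumps from $l$ to $l'$ at rate $a_{ll'}r_{l'}/r_l$ and has, in state $l$, drift $v_l-2k\mu_l$ and diffusion constant $\mu_l$. Comparing Laplace transforms shows that $\nu_t^i$ is the law of its displacement $Y_t$ when it starts in state $i$.

Start two such particles in states $i$ and $j$, driven by the same Brownian motion. Let their states evolve independently until the first time $\tau$ at which they agree, and together afterwards. Irreducibility gives $\mathbb E\tau<\infty$, and
\[
\mathbb E|Y_t-Y'_t|\le C\big(\mathbb E\tau+(\mathbb E\tau)^{1/2}\big).
\]
The left side bounds the $L^1$ distance between the distribution functions of $\nu_t^i$ and $\nu_t^j$. This proves the claim.

\emph{Step 2: superposition.} Let $(h^\pm,g^\pm)$ be the functions of Step 1 for $k_\pm$, and let $N^\phi=\sum_\pm e^{k_\pm x+\lambda_\pm t}$. Evaluate $p_\pm$ and $\phi$ at $x-\bar st$. Then $N/N^\phi=p_-h^-+p_+h^+$ and $u/N^\phi=\sum_\pm p_\pm(E_\pm h^\pm+g^\pm)$. Hence
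\[
f-\phi=\frac{N^\phi}{N}\Big[p_-g^-+p_+g^++p_-p_+(E_+-E_-)(h^+-h^-)\Big]. \tag{26}
\]
We first show that $N\ge ce^{-\varepsilon}N^\phi$, with $c$ independent of the data. We have $N^0(x-L)\ge e^{-\varepsilon-k_+L}N^\phi(x,0)$, so for $t\le1$ the bound follows from Eq.~(12). By Eq.~(13),
\[
P_1*U^0\ge\delta_0e^{-\varepsilon-k_+L}\sum_\pm r(k_\pm)e^{k_\pm x}.
\]
For $t\ge1$, applying $P_{t-1}$ gives $N(t)\ge\delta_0e^{-\varepsilon-k_+L}N^\phi(t-1)\ge ce^{-\varepsilon}N^\phi(t)$.

Next, $|h^+-h^-|\le\int_x^\infty|g^+|+\int_{-\infty}^x|g^-|$, and $bp_-p_+=p_+'=-p_-'$. By Fubini's theorem, Eq.~(26) yields
\[
\|f-\phi\|_{L^1}\le Ce^\varepsilon\sum_\pm\int p_\pm|g^\pm|\,dx .
\]
Let $3a=\min\{\bar s-s(k_+),\,s(k_-)-\bar s\}$. We have
\[
\int p_+|g^+|\,dx\le\iint p_+(x'+y-\bar st)\,|g^0(x')|\,dx'\,|\Theta_t^+|(dy).
\]
If $|x'|\le at$ and $|y-s(k_+)t|\le at$, the argument of $p_+$ is at most $-at$, so $p_+\le e^{-bat}$. Elsewhere we use $p_+\le1$ and Eq.~(24). For some $\delta\in(0,a]$ the integral is therefore at most
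\[
Ce^{-\delta t}\|g^0\|_{L^1}+C\int_{|x|>at}|g^0|\,dx .
\]
The term with $p_-$ is symmetric. Since $|g^0|\le e^\varepsilon|f^0-\phi|$, Eq.~(23) follows. Uniform convergence follows from $L^1$ convergence and the uniform bound on $\partial_xf$. \hfill$\Box$

\section{Concluding remarks}

The family anticipated in [5] is given by Eqs.~(1)--(2). Within the classes (P) and (H), conservation and positivity leave no other system linearizable through its cumulated mass. For irreducible rates, two properties of the RW equation survive in the whole family: the densities stay positive, and there is exactly one equilibrium $E(k)$ for each total density $k$. By Proposition 3.1, that equilibrium attracts all periodic or almost periodic data of mean density $k$. By Eq.~(23), a shock is approached exponentially fast if the perturbation decays exponentially, and at the rate $o(t^{-q})$ if it has a finite moment of order $q>0$.

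These models are in general not order-preserving. For $M=0$ and $i\ne j$ one has $\partial K_i/\partial f_j=a_{ij}+(v_j-v_i)f_i$. This is negative at every positive state when $a_{ij}=0$ and $v_j<v_i$, which irreducibility allows as soon as $n\ge3$. The contraction arguments of [13, 14] are then unavailable.

Propositions 2.2, 3.1 and 3.2 allow some of the $\mu_i$ to vanish while others do not, but the classification does not treat that mixed case. Nor does it treat terms nonlinear in the gradient, several potentials, or changes of the independent variables. Whether these produce essentially new positive solvable models is left open.

\end{document}
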